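\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\def\rank{\mathop{\rm rank}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{statement}[theorem]{Statement}

\begin{document}

\title{Optimal homological region and optimal duality gap\\ for few-body Ising models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study few-body Ising models whose frustration checks involve at most $m\ge3$ bonds. We find the largest region in which summation over long homological defects is guaranteed to leave the free energy density unchanged. For bounded i.i.d.\ couplings $K_b$ it is $(m-1)\min_{0\le s\le1}[e^{-2sK_b}]\le1$, where brackets denote the disorder average. For $\pm K$ disorder this extends the region of Jiang, Dumer, Kovalev and Pryadko down to zero temperature and answers a question of theirs. At every point outside this region the defects change the free energy by an extensive amount, on every $m$-regular graph of large girth. For $\pm K$ disorder with a ferromagnetic bias the same holds on hyperbolic tilings by $m$-gons with large vertex degree. We also find the exact homological region for all sequences of bounded-degree graphs with diverging girth. Finally, the two clean homological points $K_1,K_2$ of a weakly dual pair with homology rate $R>0$ satisfy $(1+e^{-2K_1})(1+e^{-2K_2})\le2^{1-R}$, and this inequality is optimal among weight-limited models.
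\end{abstract}

\maketitle

\section{Introduction}

On a torus, a sum over periodic and antiperiodic boundary conditions does not affect the free energy density of the Ising model. The reason is that the number of such twists is bounded. On a closed hyperbolic surface the number of independent twists, or \emph{homological defects}, is proportional to the volume, and summing over them gives a model with different thermodynamics~\cite{JDKP,PB}. The same happens for the few-body models associated with finite-rate quantum low-density parity-check codes. There the defects are logical errors, and their relative weight determines whether decoding succeeds~\cite{DKLP,KP,KPDP}.

Jiang, Dumer, Kovalev and Pryadko~\cite{JDKP} proved that the defects are irrelevant at low temperature and weak disorder. Let each frustration check involve at most $m$ bonds, let the minimum defect weight diverge, and let each coupling be $-K$ with probability $p$ and $K$ otherwise. Their main result, Theorem~1 of Ref.~\cite{JDKP}, says that the averaged specific homological difference tends to zero if
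\begin{equation}
(m-1)\{(1-p)e^{-2K}+pe^{2K}\}<1 .\label{eq:old}
\end{equation}
For $p>0$ this region lies entirely above the Nishimori temperature. Separate arguments reach zero temperature and the Nishimori line when $2(m-1)\sqrt{p(1-p)}<1$~\cite{DKP,KP}. The temperatures in between are the first open question of Ref.~\cite{JDKP}. That paper also shows that a homology rate $R>0$ forces a gap of at least $R\ln2$ between the couplings that bound the homological region and its dual. A percolation analog of this gap is in Ref.~\cite{WP}.

The known results in the converse direction concern block errors of cycle codes. Decreusefond and Z\'emor~\cite{DZ} showed that maximum-likelihood decoding on $m$-regular graphs is unreliable when $2(m-1)\sqrt{p(1-p)}>1$. This threshold is attained~\cite{TZ}. The bound was extended to irregular graphs by Nelson and van Zwam~\cite{NvZ}, and to larger alphabets on a random ensemble by Apte \emph{et al.}~\cite{Apte}. These converses do not decide our problem: one unfavorable cycle spoils decoding, but need not change the free energy \emph{density}. At zero temperature, the corresponding transition on random regular graphs was studied by polymer and cavity methods in Ref.~\cite{MHM}.

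Here we determine exactly when the conclusion of Theorem~1 of Ref.~\cite{JDKP} holds for all sequences with a given $m$. The answer covers every temperature and any bounded distribution of the couplings, and it includes the boundary of the region. The sufficient condition follows from a short fractional-moment estimate. Most of the work is in the converse, an extensive lower bound on the quenched free energy which needs neither randomness nor expansion of the graph. The same argument gives the exact phase boundary for all bounded-degree graphs of diverging girth. We also replace the gap inequality by an optimal one.

Section~\ref{sec:notation} fixes the notation. The results are stated and discussed in Sec.~\ref{sec:results}, and Sec.~\ref{sec:discussion} lists what remains open. The longer proofs are collected in the Appendices.

\section{Notations and background}
\label{sec:notation}

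Let $G$ and $H$ be binary matrices with $n$ columns and $GH^T=0$. Columns are called bonds. We identify a binary vector $c$ with its support and write $|c|$ for its weight. The row space of $G$ is $\C_G$, and $\C_G\subseteq\C_H^\perp$. Elements of $\C_H^\perp$ are \emph{codewords}, and those in $\C_G$ are \emph{trivial}. The homology rank and rate are $k=n-\rank G-\rank H$ and $R=k/n$. The distance $d_G$ is the least weight of a non-trivial codeword, and $d_H$ is defined by exchanging $G$ and $H$. A sequence of pairs $(G_t,H_t)$ is \emph{weight-limited} if all row and column weights are uniformly bounded.

The partition function in Wegner's form~\cite{Wegner} is
\[
Z(G)=\sum_{\{\sigma_v=\pm1\}}\exp\Bigl(\sum_bK_b\prod_v\sigma_v^{G_{vb}}\Bigr).
\]
The couplings $K_b$ are i.i.d., with $|K_b|\le K$ for some $K>0$, and $[\,\cdot\,]$ denotes their average. In the \emph{$\pm K$ model} of Ref.~\cite{JDKP}, $K_b=-K$ with probability $p$ and $K_b=K$ otherwise. Its Nishimori coupling is given by $e^{-2K_p}=p/(1-p)$.

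Summation over the defects replaces $G$ by a matrix $H^*$, obtained by adding $k$ rows so that the row space becomes $\C_H^\perp$. Put
\[
w_b=e^{-2K_b},\quad w(c)=\prod_{b\in c}w_b,\quad W(\C)=\sum_{c\in\C}w(c).
\]
The homological difference is
\begin{equation}
\Delta F=\ln\frac{Z(H^*)}{Z(G)}=\ln\frac{W(\C_H^\perp)}{W(\C_G)}\ge0,
\end{equation}
and $\Delta f=\Delta F/n$. A distribution of couplings belongs to the \emph{homological region} of a sequence $(G_t,H_t)$ if $[\Delta f_t]\to0$. Our criteria involve
\begin{equation}
S(s)=[w_b^s],\qquad S_*=\min_{0\le s\le1}S(s).
\end{equation}
Note that $0<S_*\le1$. The minimum is attained at some $s>0$ whenever $S_*<1$, and this is the case if $[K_b]>0$.

Without disorder we put $x=e^{-2K}\in[0,1]$, and write $W_x$ for $W$ and $\phi(G,H;x)$ for $\Delta f$. We use two facts from Ref.~\cite{JDKP}. First, $\phi$ is non-decreasing in $x$, by the Griffiths--Kelly--Sherman inequalities. Second, with $x^*=(1-x)/(1+x)$, duality gives
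\begin{equation}
\phi(G,H;x)+\phi(H,G;x^*)=R\ln2 .\label{eq:duality}
\end{equation}

For any linear code $\C\subseteq\mathbb F_2^n$ and any vector $a$, the MacWilliams identity~\cite{MS} gives
\[
W_x(a+\C)=\frac{(1+x)^n}{|\C^\perp|}\sum_{z\in\C^\perp}(-1)^{a\cdot z}(x^*)^{|z|}\le W_x(\C).
\]
Let $P_x$ be the distribution on $\C$ with weights proportional to $x^{|c|}$, and let $I$ be a set of bonds. The words containing $I$, if there are any, form a coset of the subcode of words disjoint from $I$. Applying the last inequality to the coordinates outside $I$, we get
\begin{equation}
P_x(I\subseteq c)\le x^{|I|}\,P_x(I\cap c=\emptyset).\label{eq:peierls}
\end{equation}
In particular $P_x(b\in c)\le x/(1+x)$ for each bond, so that $0\le\partial_x\ln W_x(\C)\le n/(1+x)$. Hence, for $x\le x'$,
\begin{equation}
0\le\phi(G,H;x')-\phi(G,H;x)\le\ln\frac{1+x'}{1+x}.\label{eq:slope}
\end{equation}
The \emph{clean homological point} of a sequence is
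\[
x_h(G,H)=\sup\{x\in[0,1]:\phi(G_t,H_t;x)\to0\}.
\]
In the notation of Ref.~\cite{JDKP}, $x_h=e^{-2K_h}$. By Eq.~(\ref{eq:slope}), $\phi(G_t,H_t;x)\to0$ exactly when $x\le x_h$.

Finally, the \emph{cycle model} of a graph $\Gamma$ has $G=0$, with $H$ the vertex-edge incidence matrix of $\Gamma$. Then $\C_H^\perp$ is the space $\Z$ of even subgraphs, $d_G$ is the girth, and $\Delta F=\ln W(\Z)$.

\section{Results}
\label{sec:results}

\subsection{The optimal homological region}

Let $\C_\ell$ be the span of $\C_G$ and all codewords of weight at most $\ell$, and let $k_\ell=\dim\C_\ell-\dim\C_G$. Thus $k_\ell=0$ for $\ell<d_G$. The following Theorem is proved in Appendices~\ref{app:upper} and~\ref{app:lower}.

\begin{theorem}\label{th:main}
Fix $m\ge3$ and a bounded distribution of couplings.

(a) Suppose that
\begin{equation}
(m-1)S_*\le1.\label{eq:region}
\end{equation}
Let $(G_t,H_t)$ be any sequence in which the rows of $H_t$ have weight at most $m$. Then $[\Delta f_t]\to0$ if and only if $k_{\ell,t}/n_t\to0$ for every fixed $\ell$. In particular, $[\Delta f_t]\to0$ whenever $d_{G_t}\to\infty$.

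(b) Suppose that $(m-1)S_*>1$. Then there are $\delta>0$ and $g_0$ such that $[\Delta f]\ge\delta$ for the cycle model of every $m$-regular graph of girth at least $g_0$.
\end{theorem}

\noindent\textsc{Remarks:} \ref{th:main}-1. There are $m$-regular graphs of arbitrarily large girth~\cite{ES}. Hence Eq.~(\ref{eq:region}) is exactly the intersection of the homological regions of all sequences allowed in Theorem~1 of Ref.~\cite{JDKP}.

\smallskip\noindent\ref{th:main}-2. In the $\pm K$ model with $p<1/2$,
\[
S_*=\begin{cases}(1-p)e^{-2K}+pe^{2K},&2K\le K_p,\\ 2\sqrt{p(1-p)},&2K\ge K_p,\end{cases}
\]
while $S_*=1$ for $p\ge1/2$. Equation~(\ref{eq:region}) becomes
\begin{align*}
p&\le\tfrac12\Bigl(1-\sqrt{1-(m-1)^{-2}}\Bigr),\\
e^{-2K}&\le\frac{1+\sqrt{1-4(m-1)^2p(1-p)}}{2(m-1)(1-p)}.
\end{align*}
Thus the high-temperature boundary of region~(\ref{eq:old}) is optimal, and its low-temperature boundary can be dropped. This settles the first open question of Ref.~\cite{JDKP}.

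\smallskip\noindent\ref{th:main}-3. For $m\ge2$, $0<s\le1$ and $u=(m-1)S(s)<1$, we prove the finite-size bound
\begin{equation}
[\Delta f]\le\frac{u^{d_G}}{s\,(m-1)\,d_G\,(1-u)}.\label{eq:finite}
\end{equation}
If $n\to\infty$, $d_G\ge D\ln n$ and $(m-1)S_*<e^{-1/D}$, even the unscaled difference $[\Delta F]$ tends to zero. This extends Theorem~2 of Ref.~\cite{KPDP} to all lower temperatures. In the $\pm K$ model with $0<p<1/2$ and $2K\ge K_p$, the choice $s=K_p/2K$ bounds $[\Delta f]/K$ uniformly in $K$. Ground-state energies are therefore covered too.

\smallskip\noindent\ref{th:main}-4. Part~(a) combines the cluster count of Ref.~\cite{DKP} with fractional moments. The latter are classical in coding theory~\cite{Gallager}, and were applied to defect partition functions in Ref.~\cite{Bao}. The quantity $S_*$ is familiar from directed polymers and random environments on trees~\cite{DS,LP}. Part~(b) starts from a second-moment estimate of the kind used in Refs.~\cite{LP,DZ,NvZ}. Building many short paths and joining them afterwards is also the strategy of Ref.~\cite{DWXY} for planted matchings, where the joining uses fresh random edges. Here the graph is fixed, and we close the paths by a deterministic correction of negligible cost.

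\subsection{Application to hyperbolic tilings and graphs}

The examples in Theorem~\ref{th:main}(b) have $G=0$. The bound remains optimal for quantum codes with both distances diverging. For $1/m+1/g<1/2$, consider the hyperbolic tiling $\{m,g\}$, with $g$ regular $m$-gons at each vertex. It has closed orientable quotients with diverging injectivity radius~\cite{Siran}. Let $G_t$ and $H_t$ be their vertex-edge and face-edge incidence matrices. We call this an \emph{$\{m,g\}$ sequence}. It is weight-limited, both of its distances diverge, and $R_t\to1-2/m-2/g$.

\begin{corollary}\label{co:hyp}
Let $[K_b]>0$. If $(m-1)S_*\le1$, then $[\Delta f_t]\to0$ for every $\{m,g\}$ sequence. Otherwise, for all sufficiently large $g$, every $\{m,g\}$ sequence has $\liminf_t[\Delta f_t]>0$.
\end{corollary}
\begin{proof}
The first claim is Theorem~\ref{th:main}(a). For the second, $H_t$ is the incidence matrix of the dual graph, which is $m$-regular and has girth $g$ for large $t$. So $[\ln W(\C_H^\perp)]\ge\delta n$ by Theorem~\ref{th:main}(b), with $\delta$ independent of $g\ge g_0$. Let $s>0$ minimize $S$. By Jensen's inequality and the subadditivity of $z\mapsto z^s$, any linear code satisfies
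\begin{equation}
[\ln W(\C)]\le s^{-1}\ln\sum_{c\in\C}S_*^{|c|}.\label{eq:jensen}
\end{equation}
Since $\rank G\le2n/g$, we get $[\Delta f_t]\ge\delta-2\ln2/(sg)$.
\end{proof}

For cycle models, regularity is not needed to find the entire phase boundary. It is determined by the clean transition alone (see Appendix~\ref{app:graphs}).

\begin{theorem}\label{th:graphs}
Consider the cycle models of any sequence of graphs with bounded degrees and diverging girth, and let $x_h$ be their clean homological point. For any bounded distribution of couplings with $[K_b]>0$,
\[
[\Delta f_t]\to0\quad\text{if and only if}\quad S_*\le x_h .
\]
\end{theorem}

\noindent\textsc{Remarks:} \ref{th:graphs}-1. For $m$-regular graphs, $x_h=1/(m-1)$ by Theorem~\ref{th:main}. For every sequence in Theorem~\ref{th:graphs}, the boundary in the $\pm K$ model is vertical below twice the Nishimori temperature.

\smallskip\noindent\ref{th:graphs}-2. The ``if'' part holds for every sequence with $G_t=0$. For classical codes and matched decoding, a sharper comparison, with the erasure channel, is given in Ref.~\cite{Bhatt}.

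\smallskip
One might hope that the region $S_*\le x_h$ is homological for \emph{every} weight-limited sequence. This would strengthen Theorem~\ref{th:main}(a), since $x_h\ge1/(m-1)$. It is false, as we show in Appendix~\ref{app:reentrance}.

\begin{statement}\label{st:reentrance}
For any $0<p<1/2$ and $0<x_0<1$, there is a weight-limited sequence with $d_{G_t}\to\infty$ and $x_h\ge x_0$ whose $\pm K$ model is in the homological region at $(p,K_p)$, but not at $(p,K)$ for any sufficiently large $K$.
\end{statement}

In particular, the low-temperature part of region~(\ref{eq:region}) cannot be deduced from a general monotonicity below the Nishimori line.

\subsection{The optimal duality gap}

We now turn to the separation between the homological region and its dual.

\begin{theorem}\label{th:gap}
(a) For every sequence with $R_t\to R>0$,
\begin{equation}
\bigl(1+x_h(G,H)\bigr)\bigl(1+x_h(H,G)\bigr)\le2^{1-R}.\label{eq:gap}
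\end{equation}

(b) Let $R,x_1,x_2>0$ satisfy $(1+x_1)(1+x_2)<2^{1-R}$. Then there is a weight-limited sequence with $d_{G_t},d_{H_t}\to\infty$ and limiting rate greater than $R$, such that $x_h(G,H)\ge x_1$ and $x_h(H,G)\ge x_2$.
\end{theorem}
\begin{proof}
Put $x=x_h(G,H)$ and $y=x_h(H,G)$. Then $\phi(G_t,H_t;x)\to0$, and $\phi(G_t,H_t;y^*)\to R\ln2>0$ by Eq.~(\ref{eq:duality}). Monotonicity gives $x<y^*$. Now Eq.~(\ref{eq:slope}) gives $2^R\le(1+y^*)/(1+x)$. Since $1+y^*=2/(1+y)$, this is Eq.~(\ref{eq:gap}). Part~(b) is proved in Appendix~\ref{app:gap}.
\end{proof}

\noindent\textsc{Remarks:} \ref{th:gap}-1. Define $K_h^*$ by $\tanh K_h^*=x_h(H,G)$, and let $K_h=K_h(G,H)$. Equation~(\ref{eq:gap}) is equivalent to
\[
\int_{K_h^*}^{K_h}(1-\tanh K)\,dK\ge R\ln2 .
\]
This is strictly stronger than the bound $K_h-K_h^*\ge R\ln2$ of Refs.~\cite{JDKP,KPDP}. For a self-dual sequence it reads $x_h\le2^{(1-R)/2}-1$, which tends to the Kramers--Wannier point $\sqrt2-1$ as $R\to0$. For self-dual $\{5,5\}$ sequences it raises the lower bound on $1/K_h^*$ from $2.668$ to $3.020$. The numerical estimate in Ref.~\cite{JDKP} is $3.872$.

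\smallskip\noindent\ref{th:gap}-2. Let $K_c(G)$ and $K_c(H)$ be the smallest couplings at which the two limiting free energy densities are singular. Under additional conditions, Theorem~6 of Ref.~\cite{JDKP} gives $\tanh K_c(H)\le x_h(G,H)$, and likewise with $G$ and $H$ exchanged. Whenever both apply, we obtain
\[
\bigl(1+\tanh K_c(G)\bigr)\bigl(1+\tanh K_c(H)\bigr)\le2^{1-R}.
\]

\section{Discussion}
\label{sec:discussion}

\subsection{Summary of the results}

For checks of weight at most $m$, the guaranteed homological region is exactly $(m-1)S_*\le1$. Inside it, the only obstruction to $[\Delta f]\to0$ is an extensive number of independent defects of bounded weight. Outside it, all $m$-regular graphs of large girth have an extensive homological difference. So do $\{m,g\}$ sequences with large $g$, provided the mean coupling is positive. The trade-off between the homology rate and the two clean homological points is given by Eq.~(\ref{eq:gap}), and it cannot be improved among weight-limited models.

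\subsection{Open questions}

\noindent{\bf 1.} In Corollary~\ref{co:hyp}, the row weight $g$ of $G$ is allowed to grow as the couplings approach the boundary of the region. We do not know the optimal region when $d_H\to\infty$ and the row weights of $G$ also have a prescribed bound.

\noindent{\bf 2.} The weights in Theorem~\ref{th:gap}(b) depend on $R$, $x_1$ and $x_2$. The optimal trade-off at fixed weights is open.

\noindent{\bf 3.} We have not removed the additional conditions in Theorem~6 of Ref.~\cite{JDKP}. They are needed in Remark~\ref{th:gap}-2, but nowhere else in this paper.

\appendix

\section{Proof of Theorem \ref{th:main}(a)}
\label{app:upper}

A non-zero codeword is \emph{irreducible} if it contains no other non-zero codeword. Let $\mathcal I$ be the set of non-trivial irreducible codewords.

\begin{lemma}\label{le:irr}
For arbitrary real couplings,
\begin{equation}
\Delta F\le\sum_{\gamma\in\mathcal I}\ln\bigl(1+w(\gamma)\bigr).\label{eq:irr}
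\end{equation}
If the rows of $H$ have weight at most $m$, then the bound~(\ref{eq:finite}) holds.
\end{lemma}
\begin{proof}
Every codeword $c$ is a disjoint union of irreducible ones. Fix one such decomposition for each $c$, and merge its trivial members into $c_0\in\C_G$. The remaining members form a subset $\mathcal A\subseteq\mathcal I$, and $w(c)=w(c_0)\prod_{\gamma\in\mathcal A}w(\gamma)$. The pair $(c_0,\mathcal A)$ determines $c$. Summing over all pairs gives
\[
W(\C_H^\perp)\le W(\C_G)\prod_{\gamma\in\mathcal I}\bigl(1+w(\gamma)\bigr),
\]
which is Eq.~(\ref{eq:irr}).

We recall the count from Ref.~\cite{DKP}. Grow an irreducible codeword $\gamma$ from one of its bonds. A non-empty proper subset $I\subset\gamma$ is not a codeword, so some row of $H$ has odd overlap with it. The first such row contains a bond of $I$ and a bond of $\gamma\setminus I$. This leaves at most $m-1$ choices for the next bond. Hence there are at most $n(m-1)^{\ell-1}/\ell$ irreducible codewords of weight $\ell$.

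For $0<s\le1$ and $z\ge0$ we have $(1+z)^s\le1+z^s$, and so $\ln(1+z)\le z^s/s$. Since $[w(\gamma)^s]=S(s)^{|\gamma|}$,
\[
[\Delta f]\le\frac1s\sum_{\ell\ge d_G}\frac{(m-1)^{\ell-1}S(s)^\ell}{\ell}.
\]
This implies Eq.~(\ref{eq:finite}).
\end{proof}

We now include the boundary of the region and remove the distance assumption. Adjoining a new generator $\gamma$ with $|\gamma|\le\ell$ to a linear code $\C$ multiplies $W(\C)$ by $1+W(\gamma+\C)/W(\C)$. Comparing term by term, the ratio lies between $e^{-2K\ell}$ and $e^{2K\ell}$. The code $\C_\ell$ is obtained from $\C_G$ in $k_\ell$ such steps, so
\begin{equation}
k_\ell\ln(1+e^{-2K\ell})\le\ln\frac{W(\C_\ell)}{W(\C_G)}\le k_\ell\ln(1+e^{2K\ell}).\label{eq:short}
\end{equation}
Since $\C_\ell\subseteq\C_H^\perp$, the left inequality shows that $k_\ell/n\to0$ is necessary.

For sufficiency, let $s$ minimize $S$. It is positive, because $S_*\le1/2$. Increase all couplings by $\epsilon>0$. This multiplies each $w(c)$ by a factor in $[e^{-2\epsilon n},1]$, and it replaces $(m-1)S(s)$ by a number $u\le e^{-2s\epsilon}$. Apply Eq.~(\ref{eq:finite}) to the shifted couplings, with $\C_\ell$ in place of $\C_G$. The distance of this pair exceeds $\ell$. Together with Eq.~(\ref{eq:short}), we obtain
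\[
[\Delta f]\le\frac{k_\ell}{n}\ln(1+e^{2K\ell})+2\epsilon+\frac{e^{-2s\epsilon\ell}}{s(1-e^{-2s\epsilon})}.
\]
Let $t\to\infty$, then $\ell\to\infty$, and then $\epsilon\to0$. \qed

\section{Proof of Theorem \ref{th:main}(b)}
\label{app:lower}

Let $\Gamma$ have $n$ edges and maximum degree at most $m$. We delete isolated vertices, so that the vertex set satisfies $|V|\le2n$. Paths are self-avoiding and unoriented, $|I|$ is the number of edges of a path $I$, and a single vertex counts as a path with $|I|=0$. A non-negative, non-random function $\nu$ on the paths with $L$ edges is an \emph{$(x,\theta)$-packing} if
\begin{align}
\sum_\gamma\nu(\gamma)&\ge\theta n,\label{eq:mass}\\
\sum_{\gamma\supseteq I}\nu(\gamma)&\le m(L+1)\,x^{|I|}\label{eq:spread}
\end{align}
for every path $I$ with $0\le|I|\le L$.

\begin{lemma}\label{le:packing}
Fix $m$, the distribution of couplings, $0<x<S_*$, and $0<\theta\le1$. There are $L$, $n_0$ and $\delta>0$ with the following property. If $\Gamma$ has $n\ge n_0$ edges, girth greater than $2L$, and an $(x,\theta)$-packing of paths with $L$ edges, then $[\ln W(\Z)]\ge\delta n$.
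\end{lemma}
\begin{proof}
Put $\eta=\ln(S_*/x)>0$, and note that $x<1$. For a large integer $L$ define
\begin{gather*}
a=8K\sqrt L,\qquad\rho=\lceil L^{2/3}\rceil,\\
B=2m^2(L+1)^5e^{a},\qquad\alpha=\frac{\theta^2}{256B(L+1)}.
\end{gather*}
Then $\ln(1/\alpha)=O(\sqrt L)$, while $x^{\rho/2}$ decays exponentially in $L^{2/3}$. We may therefore fix $L$ so large that
\begin{gather}
6m(L+1)x^{\rho/2}\le\theta,\qquad4(L+4\rho)x^{\rho/2}\le\alpha,\label{eq:L1}\\
a+\ln\{m(L+1)\}+2K(4\rho+1)+2\ln\frac{2e}{\alpha}\le\frac{\eta L}{2}.\label{eq:L2}
\end{gather}
Take $n_0\ge\max(64B/\theta^2,\,2/\alpha)$ and put $j=\lfloor\alpha n\rfloor$, so that $j\ge\alpha n/2$.

\smallskip\noindent\emph{Step 1: tilting the disorder.}
Let $s\in[0,1]$ minimize $S$. Put $y_b=w_b^s/S_*$ and $y(I)=\prod_{b\in I}y_b$, so that $[y(I)]=1$. Let $\mu=[y_b\ln w_b]=S'(s)/S(s)$. Minimality gives $\mu=0$ if $0<s<1$, $\mu\le0$ if $s=1$, and $\mu\ge0$ if $s=0$. In all cases
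\[
s\mu\le0\le(1-s)\mu .
\]
Call a path $\gamma$ with $L$ edges \emph{good} if $\bigl|\ln w(I)-\mu|I|\bigr|\le a$ for every subpath $I$. Under the measure with density $y(\gamma)$, the variables $\ln w_b$ on $\gamma$ are i.i.d., with mean $\mu$ and variance at most $4K^2$. By Kolmogorov's maximal inequality, all centered partial sums along $\gamma$ are at most $a/2$ in absolute value with probability at least $3/4$. Hence
\begin{equation}
[\,y(\gamma)\mathbf 1_{\gamma\ \rm good}\,]\ge3/4.\label{eq:good}
\end{equation}
For a good path $\gamma$ and any subpath $I$, we have
\begin{align}
y(I)&=w(I)^sS_*^{-|I|}\le e^aS_*^{-|I|},\label{eq:y1}\\
w(\gamma)/y(\gamma)&=w(\gamma)^{1-s}S_*^L\ge e^{-a}S_*^L.\label{eq:y2}
\end{align}

\smallskip\noindent\emph{Step 2: discarding paths with thin ends.}
Call a vertex \emph{thick} if its ball of radius $\rho$ has at least $x^{-\rho/2}$ vertices, and \emph{thin} otherwise. The girth exceeds $2\rho$, so distinct paths with $\rho$ edges that start at a vertex $v$ have distinct other ends. If $v$ is thin, there are fewer than $x^{-\rho/2}$ of them. By Eqs.~(\ref{eq:spread}) and~(\ref{eq:L1}), the paths with a thin endpoint have total $\nu$-weight at most
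\[
2n\,m(L+1)x^{\rho/2}\le\theta n/3 .
\]
Set $\nu$ to zero on these paths. Equation~(\ref{eq:spread}) still holds, and the total weight is at least $2\theta n/3$.

\smallskip\noindent\emph{Step 3: second moment.}
Define
\begin{gather*}
\xi(\gamma)=\nu(\gamma)y(\gamma)\mathbf 1_{\gamma\ \rm good},\qquad M=\sum_\gamma\xi(\gamma),\\
M_v=\sum_{\gamma\ni v}\xi(\gamma),\qquad Q=\sum_{v\in V}M_v^2 .
\end{gather*}
By Eq.~(\ref{eq:good}), $[M]\ge\theta n/2$. If $\gamma$ and $\gamma'$ share a vertex, their union is a tree by the girth assumption. Their intersection is therefore a path $I$. Since $y(\gamma)y(\gamma')=y(\gamma\cup\gamma')y(I)$, Eq.~(\ref{eq:y1}) gives
\[
[\xi(\gamma)\xi(\gamma')]\le\nu(\gamma)\nu(\gamma')\,e^aS_*^{-|I|}.
\]
For fixed $\gamma$ and $I$, the sum of the right side over $\gamma'\supseteq I$ is at most $\nu(\gamma)m(L+1)e^a$, by Eq.~(\ref{eq:spread}) and $x<S_*$. There are at most $(L+1)^2$ choices of $I\subseteq\gamma$, and each pair of paths shares at most $L+1$ vertices. Also $\sum_\gamma\nu(\gamma)\le2nm(L+1)$, by Eq.~(\ref{eq:spread}) for single vertices. It follows that $[Q]\le Bn$.

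Vertex-disjoint paths have independent values of $\xi$, so $\mathop{\rm Var}M\le[Q]\le Bn$. By the inequalities of Chebyshev and Markov, with probability at least $1/2$,
\begin{equation}
M\ge\theta n/4\quad\text{and}\quad Q\le4Bn.\label{eq:event}
\end{equation}
In Steps 4 and 5 we fix couplings for which this holds.

\smallskip\noindent\emph{Step 4: many disjoint paths.}
Let $U$ be any set of at most $j(L+1)\le\theta^2n/(256B)$ vertices. The paths meeting $U$ have total $\xi$-weight at most
\[
\sum_{v\in U}M_v\le\sqrt{|U|\,Q}\le\theta n/8 .
\]
So the paths avoiding $U$ have weight at least $\theta n/8$. Choose paths one at a time, each avoiding the previous ones. The sum of $\prod\xi(\gamma)$ over unordered families of $j$ vertex-disjoint paths is then at least $(\theta n/8)^j/j!$. This is at least $1$, because $j\le\theta n/8$.

Equation~(\ref{eq:spread}) with $I=\gamma$ gives $\nu(\gamma)\le m(L+1)x^L$. Together with Eq.~(\ref{eq:y2}),
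\[
w(\gamma)\ge\xi(\gamma)\,\frac{e^{\eta L-a}}{m(L+1)}.
\]
Let $\mathcal U$ be the collection of edge sets that are unions of $j$ vertex-disjoint paths with $\nu>0$. Such a union determines its paths, which are its connected components. Therefore
\begin{equation}
\sum_{c\in\mathcal U}w(c)\ge\Bigl(\frac{e^{\eta L-a}}{m(L+1)}\Bigr)^{j}.\label{eq:open}
\end{equation}

\smallskip\noindent\emph{Step 5: closing the paths.}
Write $\partial c$ for the set of odd-degree vertices of an edge set $c$. We claim that for each $c\in\mathcal U$ there is an edge set $J$ with
\begin{equation}
\partial J=\partial c,\qquad|J|\le(4\rho+1)j.\label{eq:join}
\end{equation}
Let $\mathcal N$ be a maximal set of thick vertices with pairwise distances greater than $2\rho$. Their $\rho$-balls are disjoint, so $|\mathcal N|\le2nx^{\rho/2}$. Every thick vertex $v$ is within distance $2\rho$ of some $\pi(v)\in\mathcal N$.

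Form an auxiliary graph on $\mathcal N$ by joining points at distance at most $L+4\rho$. Take a spanning tree of each of its components, and replace each tree edge by a shortest path in $\Gamma$. By Eq.~(\ref{eq:L1}), the union $F$ of these paths satisfies
\[
|F|\le(L+4\rho)|\mathcal N|\le\alpha n/2\le j .
\]
Each path of $c$ has thick endpoints $v,v'$. The points $\pi(v)$ and $\pi(v')$ are within distance $L+4\rho$, so they coincide or are connected in $F$. Take shortest paths from $v$ to $\pi(v)$ and from $v'$ to $\pi(v')$, and a path in $F$ from $\pi(v)$ to $\pi(v')$. Let $J$ be the sum of all these paths modulo $2$. Then $\partial J=\partial c$, and $J$ has at most $4\rho j$ edges outside $F$. This proves Eq.~(\ref{eq:join}).

The number of possible sets $\partial c$ is at most $\binom{|V|}{2j}\le(2e/\alpha)^{2j}$. Choose the set $A$ that makes the largest contribution to the sum in Eq.~(\ref{eq:open}), and fix one $J$ as in Eq.~(\ref{eq:join}) with $\partial J=A$. The map $c\mapsto c+J$ sends the sets with $\partial c=A$ injectively into $\Z$, and $w(c+J)\ge e^{-2K|J|}w(c)$. Hence
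\[
W(\Z)\ge\Bigl(\frac{\alpha}{2e}\Bigr)^{2j}e^{-2K(4\rho+1)j}\sum_{c\in\mathcal U}w(c)\ge e^{j\eta L/2},
\]
by Eqs.~(\ref{eq:open}) and~(\ref{eq:L2}). This holds with probability at least $1/2$, and $W(\Z)\ge1$ always. The Lemma follows with $\delta=\alpha\eta L/8$.
\end{proof}

To prove Theorem~\ref{th:main}(b), take $x=\theta=1/(m-1)$. Let $\Gamma$ be $m$-regular, with girth greater than $\max(2L,n_0)$, so that $n\ge n_0$. Give each of its $n(m-1)^{L-1}$ paths with $L$ edges the weight $\nu=(m-1)^{-L}$. Then Eq.~(\ref{eq:mass}) holds. A path with $i\ge1$ edges lies in $(L-i+1)(m-1)^{L-i}$ of these paths, and a vertex lies in at most $(L+1)m(m-1)^{L-1}$ of them. So Eq.~(\ref{eq:spread}) holds, and Lemma~\ref{le:packing} applies. \qed

\section{Proof of Theorem \ref{th:graphs}}
\label{app:graphs}

Since $G_t=0$, Eq.~(\ref{eq:jensen}) gives $[\Delta f_t]\le s^{-1}\phi(0,H_t;S_*)$. This tends to zero if $S_*\le x_h$.

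Conversely, let $x_h<x<S_*$, and let $m$ bound the degrees. There is $\epsilon>0$ such that $\ln W_x(\Z)\ge\epsilon n$ for infinitely many graphs of the sequence. We consider only these. Each contains a cycle, so $n\to\infty$ along them. Let $c$ have the distribution $P_x$ on $\Z$, with mean weight $\langle|c|\rangle$. The entropy of $P_x$ equals $\ln W_x(\Z)+\langle|c|\rangle\ln(1/x)$, which is at least $\epsilon n$. It is also at most $n\,h(\langle|c|\rangle/n)$, where $h$ is the binary entropy in natural units. Hence $\langle|c|\rangle\ge\theta n$ for some $\theta\in(0,1]$ depending only on $\epsilon$.

Take $L$ from Lemma~\ref{le:packing}, and $t$ so large that the girth exceeds $2L$ and $n\ge n_0$. Decompose each $c\in\Z$ into edge-disjoint simple cycles by a fixed rule. Let $\nu(\gamma)$ be the expected number of these cycles that contain the path $\gamma$. A cycle of length $\ell>2L$ has $\ell$ subpaths with $L$ edges. So $\sum_\gamma\nu(\gamma)=\langle|c|\rangle$, which gives Eq.~(\ref{eq:mass}).

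A path $I$ with $|I|\ge1$ lies in at most one cycle of the decomposition, and only if $I\subseteq c$. It then lies in at most $L+1$ subpaths of that cycle with $L$ edges. By Eq.~(\ref{eq:peierls}),
\[
\sum_{\gamma\supseteq I}\nu(\gamma)\le(L+1)P_x(I\subseteq c)\le(L+1)x^{|I|}.
\]
A vertex lies in at most $m/2$ of the cycles, so Eq.~(\ref{eq:spread}) also holds for $|I|=0$. Lemma~\ref{le:packing} now gives $[\Delta f_t]\ge\delta$ for infinitely many $t$. \qed

\section{Proof of Statement \ref{st:reentrance}}
\label{app:reentrance}

Start with cubic graphs of diverging girth. Replace each edge by a chain consisting of $P$ single edges and $P'$ bundles, each bundle having $N$ parallel edges. Let $H$ be the incidence matrix of the resulting multigraph. Let the rows of $G$ be the pairs of edges in a common bundle. This sequence is weight-limited, and $d_G$ diverges.

In a codeword, all links of a chain have the same parity, and the odd chains form an even subgraph of the cubic graph. In a bundle, the ratio of the total weights of odd and even subsets is
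\[
\frac{1-\prod_b\tanh K_b}{1+\prod_b\tanh K_b}.
\]
So a bundle acts as a single coupling $\pm K'$, where $\tanh K'=\tanh^NK$ and the sign has mean $\vartheta=(1-2p)^N$. Thus $\Delta F$ equals that of the cycle model of the cubic graph, with bounded i.i.d.\ couplings whose moment function is
\[
\hat S(s)=S(s)^P(\cosh z-\vartheta\sinh z)^{P'},\qquad z=2sK'.
\]
By Theorem~\ref{th:main} with $m=3$, the point $(p,K)$ is homological if and only if $\min_{0\le s\le1}\hat S(s)\le1/2$.

Choose $P$ with $x_0^P\le1/2$ and $\{4p(1-p)\}^{P/2}\le1/2$. Next choose $P'\ge1$ so large that $P'\ln\cosh z-(2P+1)z\ge-1/2$ for all $z\ge0$. Finally choose $N\ge2$ with $2P'\vartheta\le1$.

Without disorder $\hat S(1)\le x^P$, so $x_h\ge x_0$. At $K=K_p$ we have $\tanh K'=\vartheta$, and therefore
\[
\hat S(1/2)=\{4p(1-p)\}^{P/2}(\cosh K')^{-P'}\le1/2 .
\]
For large $K$ we have $K'\ge K/2$, so $S(s)\ge e^{-2sK}\ge e^{-2z}$. Since $\vartheta\le1/2$, also $1-\vartheta\tanh z\ge e^{-2\vartheta z}$. Hence, for all $s\in[0,1]$,
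\[
\ln\hat S(s)\ge P'\ln\cosh z-(2P+1)z\ge-\tfrac12>-\ln2 .
\]
Such points are not homological. \qed

\section{Proof of Theorem \ref{th:gap}(b)}
\label{app:gap}

We use Forney's concatenation~\cite{Forney}, with a random inner code of fixed size and a hyperbolic outer code. Choose $\eta>0$ small and $m'\ge5$ large, so that
\begin{equation}
\bigl(1-\log_2\{(1+x_1)(1+x_2)\}-2\eta\bigr)\bigl(1-4/m'\bigr)>R.\label{eq:rate}
\end{equation}

\smallskip\noindent\emph{Inner code.}
For a large integer $N$, put
\[
r_i=\lceil N(\log_2(1+x_i)+\eta)\rceil,\qquad\kappa=N-r_1-r_2>0.
\]
Choose uniformly a pair of mutually orthogonal subspaces $\C_{H_0},\C_{G_0}\subset\mathbb F_2^N$, of dimensions $r_1$ and $r_2$. Each of them is uniformly distributed, by invariance under the general linear group, which acts dually on the two subspaces. A given non-zero vector lies in $\C_{H_0}^\perp$ with probability at most $2^{-r_1}$, and in $\C_{G_0}^\perp$ with probability at most $2^{-r_2}$. Taking expectations, we find a pair with
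\begin{equation}
\sum_{0\ne c\in\C_{H_0}^\perp}x_1^{|c|}+\sum_{0\ne c\in\C_{G_0}^\perp}x_2^{|c|}\le\epsilon\equiv2^{1-\eta N}.\label{eq:inner}
\end{equation}
Fix $N$ so large that $4m'^2\epsilon<1$ and $(\kappa/N)(1-4/m')>R$. This is possible by Eq.~(\ref{eq:rate}). Choose $u_1,\dots,u_\kappa\in\C_{H_0}^\perp$ and $v_1,\dots,v_\kappa\in\C_{G_0}^\perp$ with $u_i\cdot v_j=\delta_{ij}$. They represent dual bases of $\C_{H_0}^\perp/\C_{G_0}$ and $\C_{G_0}^\perp/\C_{H_0}$.

\smallskip\noindent\emph{Concatenation.}
Let $(G',H')$ run over an $\{m',m'\}$ sequence, with $n'$ bonds and homology rank $k'$. Take $n'$ blocks of $N$ bonds each. The rows of $G$ are the rows of $G_0$ in each block, together with $z\otimes u_j$ for every row $z$ of $G'$ and every $j$. The rows of $H$ are the rows of $H_0$ in each block, together with $z\otimes v_j$ for every row $z$ of $H'$ and every $j$. Then $GH^T=0$, and the sequence is weight-limited.

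A vector $c=(c_1,\dots,c_{n'})$ is a codeword exactly when each $c_i\in\C_{H_0}^\perp$ and each of the $\kappa$ vectors $(c_i\cdot v_j)_{i\le n'}$ lies in $\C_{H'}^\perp$. It is trivial exactly when all these $\kappa$ vectors lie in $\C_{G'}$. Hence $k=\kappa k'$, and the limiting rate exceeds $R$. A non-trivial codeword has at least $d_{G'}$ non-zero blocks, so $d_G\to\infty$. By symmetry, $d_H\to\infty$.

\smallskip\noindent\emph{Homological points.}
Call two blocks adjacent if they share a row of $H'$. Each block has at most $D=2m'$ neighbors. The non-zero blocks of an irreducible codeword form a connected set, since its restriction to any component is again a codeword. At most $D^{2\ell}$ connected sets of $\ell$ blocks contain a given block, as is seen by walking around a spanning tree. By Eq.~(\ref{eq:inner}), the codewords whose non-zero blocks form a given set of size $\ell$ have total weight at most $\epsilon^\ell$ at $x=x_1$. Equation~(\ref{eq:irr}) now gives
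\[
\phi(G,H;x_1)\le\frac1N\sum_{\ell\ge d_{G'}}(D^2\epsilon)^\ell\longrightarrow0 .
\]
The same argument gives $\phi(H,G;x_2)\to0$. \qed

\end{document}
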